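\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\va}{\mathbf{a}}\newcommand{\vb}{\mathbf{b}}\newcommand{\vc}{\mathbf{c}}
\newcommand{\vd}{\mathbf{d}}\newcommand{\ve}{\mathbf{e}}\newcommand{\vh}{\mathbf{h}}
\newcommand{\vr}{\mathbf{r}}\newcommand{\vu}{\mathbf{u}}\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}\newcommand{\vx}{\mathbf{x}}\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}\newcommand{\vA}{\mathbf{A}}\newcommand{\vH}{\mathbf{H}}
\newcommand{\vU}{\mathbf{U}}\newcommand{\vlam}{\boldsymbol{\lambda}}
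\newcommand{\EE}{\mathbb{E}}\newcommand{\RR}{\mathbb{R}}
\newcommand{\Prob}{\mathrm{Prob}}\newcommand{\cP}{\mathcal{P}}
\newcommand{\xin}{\vx^{\mathrm{in}}}

\begin{document}

\title{Accelerated block coordinate update methods with gradient maintenance for arbitrarily constrained convex programs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On a convex problem with $m$ blocks, accelerated coordinate methods can be $\sqrt m$ times faster than accelerated gradient methods, because their complexity involves the block Lipschitz constants $L_i$ in place of the global constant $L$. This gain has been tied to separable constraints. For general coupled constraints, the known bounds either return to $L$ or acquire a term of order $1/\epsilon$.

We show that separability is unnecessary when the gradient is coordinate friendly in both usual senses: one block of it is cheap to evaluate, and it is cheap to update after one block of the variable changes. Every explicitly given convex quadratic has this property. For a smooth convex function plus an \emph{arbitrary} closed convex function, our method reaches expected error $\epsilon$ from distance $R$ with $O\big((m+R\sum_i\sqrt{L_i/\epsilon})\log m\big)$ block operations and $O(R\sqrt{L/\epsilon})$ proximal steps. Up to the logarithm, the first count is that of unconstrained accelerated coordinate descent. The second is that of the accelerated proximal gradient method. For affine constraints, the first count also holds when no projection is available. With equal block constants, the block operations may run asynchronously. The main tool is an unbiased estimator of the full gradient, built by running coordinate descent on a Bregman distance.
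\end{abstract}

\section{Introduction}
Many large convex programs combine an objective that is cheap to examine one block at a time with constraints that tie all blocks together. We study
\begin{equation}\label{eq:prob}
\min_{\vx\in\RR^n}\ F(\vx):=f(\vx_1,\ldots,\vx_m)+\psi(\vx),
\end{equation}
where $m\ge2$, $f$ is convex and smooth, and $\psi$ is proper, closed and convex. No relation between $\psi$ and the blocks is assumed. Our starting point is the special case
\begin{equation}\label{eq:affine}
\min_\vx\ f(\vx)+\sum_{i=1}^m g_i(\vx_i)\quad\text{s.t.}\quad\sum_{i=1}^m\vA_i\vx_i=\vb,
\end{equation}
with proper closed convex $g_i$. Xu \cite{xu2019async} gave an asynchronous (async-) parallel primal-dual method for \eqref{eq:affine}. It is designed for problems in which the block gradients of $f$ dominate the cost, and it uses $O(m/\epsilon)$ of them. Without the coupling constraint, $O(m/\sqrt\epsilon)$ suffice. We ask whether the constraint has to increase the work on $f$ at all.

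We measure that work by counting two \emph{block operations}:
\begin{align*}
\text{evaluation:}&\quad(\vx,i)\mapsto\nabla_if(\vx),\\
\text{update:}&\quad(\vx,i,\vd)\mapsto\nabla f(\vx+\vU_i\vd)-\nabla f(\vx),
\end{align*}
where $\vU_i\vd$ has $\vd$ in block $i$ and zeros elsewhere. They correspond to the two types of coordinate friendly operators in \cite{peng2016cf}. The second is the usual step by which a coordinate solver maintains its gradient.

\subsection{Motivating examples}\label{sec:examples}
Let $f(\vx)=\frac12\vx^\top\vH\vx+\vc^\top\vx$ with $\vH\succeq0$. An evaluation multiplies by the $i$-th block row of $\vH$, and an update multiplies by its transpose, so their costs are equal. Examples are the dual kernel support vector machine and portfolio selection with any number of exposure, leverage or turnover constraints. Total variation and nuclear norm regularizers are also allowed. Kernel and correlation matrices often have unit diagonal and norm of order $n$, in which case $L_i=1$ while $L$ is of order $n$.

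More generally, let $f$ be a sum of terms that each involve a bounded number of blocks. Both operations need only the terms containing block $i$, so on average they cost an $O(1/m)$ fraction of a full gradient. The terms need not be convex individually. This covers convex pairwise interaction energies and convex polynomials of bounded degree given by their monomials.

Finally, suppose that $f(\vx+\vU_i\vd)-f(\vx)$ is computed by a short arithmetic circuit. Its gradient in $\vd$ at $\vd=0$ is an evaluation, and its gradient in $\vx$ is an update. Reverse differentiation gives both at a constant multiple of the cost of the circuit \cite{baur1983}.

\subsection{Block coordinate update}
Let $R$ be the distance from the initial point to a solution. The accelerated proximal gradient method \cite{beck2009} solves \eqref{eq:prob} with $O(m\sqrt{LR^2/\epsilon})$ evaluations. For $\psi=0$, accelerated block coordinate update (BCU) methods need $O(\sum_i\sqrt{L_iR^2/\epsilon})$ \cite{allenzhu2016,nesterov2017}, and bounds in terms of the $L_i$ also hold for separable $\psi$ \cite{fercoq2015}. Since $L$ can be as large as $\sum_iL_i$, the saving can reach a factor $\sqrt m$ even when all $L_i$ are equal.

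The constant $L_i$ describes a move of block $i$ alone. Under a coupled constraint such a move is generally infeasible, and restoring feasibility moves the other blocks too. We therefore apply BCU to an auxiliary unconstrained problem. To approximate $\nabla f(\vx)$, we start at a point where the gradient is known and run coordinate descent on $\vu\mapsto f(\vu)-\langle\nabla f(\vx),\vu\rangle$. Each step needs only one block of $\nabla f(\vx)$, yet the whole maintained vector $\nabla f(\vu)$ approaches $\nabla f(\vx)$. The points $\vu$ need not be feasible or close to $\vx$.

\subsection{Asynchronization}
Async-parallel methods let nodes proceed with outdated information. With $L_c=\max_iL_i$ and $L_r$ as in Assumption \ref{as:delay}, the stepsize in \cite{xu2019async} is essentially unaffected by delays up to order $\sqrt mL_c/L_r$. Our auxiliary problem tolerates delays of the same order. The nodes synchronize a constant number of times per proximal step.

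\subsection{Related works}
Randomized primal-dual BCU methods for \eqref{eq:affine} have rate $O(m/k)$ after $k$ block steps, with constants depending on $\vA$ and on a multiplier \cite{gao2016,xu2019async,alacaoglu2017,trandinh2020}. Under strong convexity the rate improves to $O(1/k^2)$ \cite{xuzhang2017,trandinh2020}. Another approach keeps linear constraints satisfied by moving several blocks together, which relies on the number or structure of the constraints \cite{necoara2014,reddi2014}. Coordinate descent has also been applied to smooth envelopes and approximations of $F$ \cite{aberdam2022,chorobura2024}. Its complexity then involves the constants of the smoothed function.

The closest methods for general $\psi$ are SEGA \cite{hanzely2018} and ASVRCD \cite{hanzely2020}. They use evaluations only. For a $\mu$-strongly convex objective, ASVRCD with uniform sampling needs $O(m\sqrt{L/\mu}\log(1/\epsilon))$ of them, with improvements for special constraint subspaces. Table \ref{tab:cmp} compares the bounds.

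\begin{table}[h]
\centering\small
\begin{tabular}{llll}
\toprule
Method & $\psi$ & Operations & Number of operations\\
\midrule
Accelerated BCU \cite{allenzhu2016,nesterov2017} & $0$ & evaluation & $\sum_i\sqrt{L_iR^2/\epsilon}$\\
APPROX \cite{fercoq2015} & separable & evaluation & $m\sqrt{L_cR^2/\epsilon}$\\
Primal-dual BCU \cite{xu2019async,trandinh2020} & as in \eqref{eq:affine} & evaluation & $O(m/\epsilon)$\\
FISTA \cite{beck2009}, ASVRCD \cite{hanzely2020} & arbitrary & evaluation & $m\sqrt{LR^2/\epsilon}$\\
Algorithm \ref{alg:main} & arbitrary & evaluation, update & $\sum_i\sqrt{L_iR^2/\epsilon}$\\
\bottomrule
\end{tabular}
\caption{Leading terms, without logarithms. For ASVRCD we set $\mu=\epsilon/R^2$.}\label{tab:cmp}
\end{table}

For quadratics one can also sample columns of $\vH$. This estimates $\vH\vx$ with second moment $\|\vH\|_F^2\|\vx\|^2$, and acceleration as in \cite{garber2016} leads to about $n+n^{3/4}\sqrt{\|\vH\|_F/\mu}$ column operations. For unit diagonal this can be $n^{5/4}/\sqrt\mu$, against $n/\sqrt\mu$ here. Nystr\"om preconditioners for linear systems \cite{derezinski2025} exploit the related fact that a few columns capture the large eigenvalues of $\vH$.

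Several of our ingredients are known. The outer loop adapts the momentum of Katyusha \cite{allenzhu2018}, in the loopless form of \cite{kovalev2020,hanzely2020}, with an initial geometric phase as in \cite{lan2019}. Bias is removed by the randomized multilevel device of \cite{rhee2015}, which was applied to optimization iterates in \cite{asi2021}. The delay estimate follows \cite{liu2015,xu2019async}, and counting operations on $f$ separately from other work follows gradient sliding \cite{lan2016}. To our knowledge, the estimator and the resulting complexity bounds are new.

\subsection{Contributions}
\begin{itemize}
\renewcommand\labelitemi{--}
\item We construct an unbiased gradient estimator whose variance is bounded by a Bregman distance times a factor that does not involve $L$ (Lemma \ref{lem:est}).
\item We obtain the accelerated coordinate rate, up to a factor $\log m$, for every closed convex $\psi$ (Theorem \ref{thm:main}). The guarantee is for the last iterate, which is feasible. The number of proximal steps has the same order as for FISTA.
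\item We prove that the bound survives bounded delays, with no change of stepsize (Theorem \ref{thm:async}).
\item We solve \eqref{eq:affine} using only products with $\vA_i,\vA_i^\top$ and proximal maps of $g_i$, besides the operations on $f$. The number of operations on $f$ depends neither on $\vA$ nor on the multiplier (Theorem \ref{thm:affine}).
\end{itemize}

\subsection{Notation and Outline}
All vector norms are Euclidean, and $[m]=\{1,\ldots,m\}$. For $I\subseteq[m]$, $\nabla_If$ collects the blocks of $\nabla f$ indexed by $I$. We write $g(\vx)=\sum_ig_i(\vx_i)$, $\vA=[\vA_1,\ldots,\vA_m]$, and
\[
D(\vu,\vx)=f(\vu)-f(\vx)-\langle\nabla f(\vx),\vu-\vx\rangle\ge0,\qquad\Delta(\vx)=F(\vx)-\min F .
\]
Section \ref{sec:alg} states the algorithms, and section \ref{sec:analysis} analyzes them. Section \ref{sec:qp} counts arithmetic operations for quadratics, and section \ref{sec:concl} concludes.

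\section{Algorithm}\label{sec:alg}
\subsection{Non-parallel method}
Algorithm \ref{alg:est} estimates $\nabla_If(\vx)$ from a stored vector $\nabla_If(\vw)$. We call $\vw$ the \emph{anchor}. The algorithm runs coordinate descent on $D(\cdot,\vx)$ and averages the maintained gradients over windows of doubling length. A randomly chosen correction removes the bias.

\begin{algorithm}[h]
\caption{$\mathrm{Estimate}(\vx,\vw,I,\hat L,q,B)$}\label{alg:est}
\DontPrintSemicolon
\textbf{Input:} $\hat L\ge\max_{i\in I}L_i$ with $\hat L>0$; integers $q\ge|I|$ and $B\ge1$; stored $\nabla_If(\vw)$.\;
Let $S$ be the least integer $s\ge0$ with $B2^s\ge q$. If $S=0$, return $\nabla_If(\vx)$.\;
Draw $N$ with $\Prob(N=s)=2^{-s}$ for $1\le s\le S$ and $\Prob(N=0)=2^{-S}$.\;
Set $\vu^0=\vw$ and $\vh^0=\nabla_If(\vw)$.\;
\For{$t=0,\ldots,B(2^{N+1}-1)-1$}{
Choose $i_t$, each element of $I$ having probability $1/q$. With the remaining probability, keep $\vu^{t+1}=\vu^t$ and $\vh^{t+1}=\vh^t$. If $i_t=i\in I$, set
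\begin{equation}\label{eq:inner}
\vd^t=\frac{\nabla_if(\vx)-\vh_i^t}{\hat L},\quad\vu^{t+1}=\vu^t+\vU_i\vd^t,\quad
\vh^{t+1}=\vh^t+\big[\nabla f(\vu^{t+1})-\nabla f(\vu^t)\big]_I .
\end{equation}
}
For $s<S$, let $\va^s$ be the mean of $\vh^t$ over $B(2^s-1)\le t<B(2^{s+1}-1)$. Let $\va^S=\nabla_If(\vx)$. Only the $\va^s$ needed in the next line are computed.\;
Return $\va^0$ if $N=0$, and $\va^0+2^N(\va^N-\va^{N-1})$ otherwise.\;
\end{algorithm}

The outer method has one parameter $T\ge1$, which will be $\sqrt{LR^2/\epsilon}$. It groups blocks of similar smoothness and keeps one anchor per group. Set
\[
K=\lceil20T\rceil,\qquad J=1+\lceil\log_2\min\{m,T\}\rceil .
\]
Let $j(i)$ be the largest $j\in\{0,\ldots,J-1\}$ with $L_i\le4^{-j}L$, and let $I_j=\{i:j(i)=j\}$. For $0\le j<J$, define
\begin{equation}\label{eq:param}
\rho_j=\min\{\tfrac12,J2^{-j}\},\qquad q_j=\max\{|I_j|,2^j\},\qquad B_j=\big\lceil18q_j4^{-j}J/\rho_j\big\rceil .
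\end{equation}
Let $\rho=\min_j\rho_j$ and $\bar\rho=\frac1J\sum_j\rho_j$. Starting from $\gamma_0=1$, put
\begin{equation}\label{eq:sched}
\alpha_k=\min\{\rho,\sqrt{\gamma_k}\},\quad\gamma_{k+1}=\Big(1-\frac{\alpha_k}2\Big)\gamma_k,\quad
M_k=\frac{8L\gamma_{k+1}}{\alpha_k^2},\quad\theta_{k,j}=\frac{\rho_j-\alpha_k/2}{J}.
\end{equation}

Given $(\vx,\vv,M)$, the proximal subproblem is to minimize
\begin{equation}\label{eq:phi}
\phi(\vy)=\psi(\vy)+\langle\vv,\vy\rangle+\frac M2\|\vy-\vx\|^2 .
\end{equation}
We write $\vy=\cP(\vx,\vv,M)$ for any, possibly random, point that satisfies
\begin{equation}\label{eq:P}
\EE\Big[\phi(\vy)-\frac M4\|\vy-\vx\|^2+\frac{(1-\eta)M}2\|\vu-\vy\|^2\Big]\le\phi(\vu)\quad\forall\vu,
\qquad\eta=\frac1{2K+2},
\end{equation}
where the expectation is conditional on everything computed earlier. The exact minimizer satisfies \eqref{eq:P} by strong convexity. Inexact solutions are used only in section \ref{sec:noproj}.

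\begin{algorithm}[h]
\caption{Accelerated BCU with gradient maintenance for \eqref{eq:prob}}\label{alg:main}
\DontPrintSemicolon
\textbf{Initialization:} given $\xin$ and $T$, let $\vy^0=\cP(\xin,\nabla f(\xin),4L)$. Set $\vz^0=\vy^0$ and $\vw^{0,j}=\vy^0$ for all $j$, and store $\nabla f(\vy^0)$.\;
\For{$k=0,\ldots,K-1$}{
$\vx^k=\alpha_k\vz^k+\sum_j\theta_{k,j}\vw^{k,j}+(1-\bar\rho-\alpha_k/2)\vy^k$.\;
For each nonempty $I_j$, let $\vv^k_{I_j}=\mathrm{Estimate}(\vx^k,\vw^{k,j},I_j,4^{-j}L,q_j,B_j)$.\;
$\vy^{k+1}=\cP(\vx^k,\vv^k,M_k)$ and $\vz^{k+1}=\vz^k+(\vy^{k+1}-\vx^k)/\alpha_k$.\;
For each $j$, with probability $\rho_j$ set $\vw^{k+1,j}=\vy^k$ and store $\nabla_{I_j}f(\vy^k)$. Otherwise keep $\vw^{k+1,j}=\vw^{k,j}$.\;
}
Return $\vy^K$.\;
\end{algorithm}

All random draws in the two algorithms are independent.

\subsection{Async-parallel method}\label{sec:asyncalg}
The evaluations that refresh an anchor or form $\va^S$ can be distributed freely. For the loop of Algorithm \ref{alg:est}, we use a master and workers as in \cite{xu2019async}. A worker draws $i$ and sends $\nabla_if(\vx)$ to the master. The master assigns the next step number $t$, reads block $i$ of the shared gradient $\hat\vh^t$, and records
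\begin{equation}\label{eq:asyncstep}
\vd^t=\big(\nabla_if(\vx)-\hat\vh^t_i\big)/\hat L,\qquad\vu^{t+1}=\vu^t+\vU_i\vd^t .
\end{equation}
A worker then computes $\nabla f(\vu^{t+1})-\nabla f(\vu^t)$ from this record and adds it to the shared gradient. The master does not wait for it.
\begin{itemize}
\renewcommand\labelitemi{--}
\item \textbf{Source of delay:} The point $\vx$ is fixed during a call, so evaluations never become outdated. Only the most recent increments can be missing from $\hat\vh^t$.
\item \textbf{Averages:} We keep the notation $\vh^t=\nabla_If(\vu^t)$. For $s<S$, $\va^s$ is $\vh^0$ plus a combination of the increments with known weights. It can be accumulated in any order, and it is exact once all increments have arrived.
\end{itemize}

\section{Convergence analysis}\label{sec:analysis}
We first analyze the serial method, then add delays, and finally remove the projection for \eqref{eq:affine}. We use two standing assumptions.

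\begin{assumption}[Solvability]\label{as:sol}
The function $F$ has a minimizer $\vx^*$.
\end{assumption}

\begin{assumption}[Smoothness]\label{as:lip}
The function $f$ is convex on $\RR^n$, $\nabla f$ is $L$-Lipschitz with $L>0$, and $\|\nabla_if(\vx+\vU_i\vd)-\nabla_if(\vx)\|\le L_i\|\vd\|$ for all $\vx,i,\vd$. Moreover, $\max_iL_i\le L\le\sum_iL_i$.
\end{assumption}

The last condition is no restriction, because $\sum_iL_i$ is always a Lipschitz constant of $\nabla f$ \cite{nesterov2012}. Assumption \ref{as:lip} gives
\begin{equation}\label{eq:descent}
D(\vy,\vx)\le\frac L2\|\vy-\vx\|^2,\qquad D(\vx+\vU_i\vd,\vx)\le\frac{L_i}2\|\vd\|^2 .
\end{equation}

\subsection{Convergence results of the non-parallel method}
For the analysis, extend the loop of Algorithm \ref{alg:est} to all $t\ge0$, independently of $N$. By construction $\vh^t=\nabla_If(\vu^t)$. Let $\vr^t=\vh^t-\nabla_If(\vx)$.

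\begin{lemma}\label{lem:sum}
The sequence generated by \eqref{eq:inner} satisfies
\begin{equation}\label{eq:sum}
\sum_{t\ge0}\EE\|\vr^t\|^2\le3q\hat L\,D(\vw,\vx).
\end{equation}
\end{lemma}
\begin{proof}
For $i\in I$, block $i$ of the gradient of $D(\cdot,\vx)$ at $\vu^t$ is $\vr^t_i$. If $i_t=i$, then \eqref{eq:descent} gives
\begin{equation}\label{eq:blockdesc}
D(\vu^{t+1},\vx)\le D(\vu^t,\vx)+\langle\vr_i^t,\vd^t\rangle+\frac{\hat L}2\|\vd^t\|^2 .
\end{equation}
Since $\vd^t=-\vr_i^t/\hat L$, the expected decrease is at least $\EE\|\vr^t\|^2/(2q\hat L)$. Summing over $t$ and using $D\ge0$ proves \eqref{eq:sum}, even with $2$ in place of $3$.
\end{proof}

The spare constant will absorb the delays. The next lemma is the key estimate.

\begin{lemma}\label{lem:est}
The output $\vv$ of Algorithm \ref{alg:est} satisfies
\begin{equation}\label{eq:var}
\EE\vv=\nabla_If(\vx),\qquad\EE\|\vv-\nabla_If(\vx)\|^2\le\frac{18q\hat L}{B}D(\vw,\vx).
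\end{equation}
The expected number of operations on each block of $I$ is at most $\min\{10,\,5(S+1)B/q\}$.
\end{lemma}
\begin{proof}
If $S=0$, the output is exact and costs one operation per block, and $B/q\ge1$.

Let $S\ge1$. Condition on the whole sequence $(\vu^t)$ and average over $N$. The correction $\vv-\va^0$ has mean $\sum_{s=1}^S(\va^s-\va^{s-1})=\va^S-\va^0$, so $\EE_N\vv=\va^S=\nabla_If(\vx)$. Put $\ve^s=\va^s-\va^S$. Bounding the variance of the correction by its second moment and using $\ve^S=0$, we get
\[
\EE_N\|\vv-\va^S\|^2\le\sum_{s=1}^S2^s\|\ve^s-\ve^{s-1}\|^2
\le\sum_{s=1}^S2^{s+1}\big(\|\ve^s\|^2+\|\ve^{s-1}\|^2\big)\le6\sum_{s=0}^{S-1}2^s\|\ve^s\|^2 .
\]
For $s<S$, $\ve^s$ is the mean of $\vr^t$ over a window of length $B2^s$, and these windows are disjoint. By Jensen's inequality, the last expression is at most $\frac6B\sum_t\|\vr^t\|^2$. Now \eqref{eq:sum} gives \eqref{eq:var}.

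Given $N$, the loop has fewer than $B2^{N+1}$ steps. Each step spends two operations on a given block with probability $1/q$. If $N=S$, the block needs one more evaluation, and $1\le B2^S/q$. The conditional cost per block is therefore at most $5B2^N/q$, and $\EE2^N\le S+1$. Finally, $B/q<2^{1-S}$ by the definition of $S$, so $5(S+1)B/q\le10(S+1)2^{-S}\le10$.
\end{proof}

\begin{remark}
Take $I=[m]$, $q=m$, $\hat L=L_c$ and $B=1$. Then $O(\log m)$ operations give variance $O(mL_c)D(\vw,\vx)$. The usual estimator $\nabla f(\vw)+m\vU_i(\nabla_if(\vx)-\nabla_if(\vw))$ has variance $O(mL)D(\vw,\vx)$. All our improvements come from this replacement of $L$ by $L_c$.
\end{remark}

\begin{lemma}\label{lem:prox}
Fix $\vx$, $\vu$ and $M\ge4L$. Let $\vv$ be random with mean $\nabla f(\vx)$ and finite variance, and let $\vy=\cP(\vx,\vv,M)$. Then
\begin{multline*}
\EE\Big[F(\vy)+\frac{(1-\eta)M}2\|\vu-\vy\|^2\Big]\\
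\le f(\vx)+\langle\nabla f(\vx),\vu-\vx\rangle+\psi(\vu)+\frac M2\|\vu-\vx\|^2+\frac{\EE\|\vv-\nabla f(\vx)\|^2}{2L}.
\end{multline*}
\end{lemma}
\begin{proof}
By \eqref{eq:descent} and Young's inequality,
\[
f(\vy)\le f(\vx)+\langle\vv,\vy-\vx\rangle+L\|\vy-\vx\|^2+\frac1{2L}\|\vv-\nabla f(\vx)\|^2 .
\]
Since $L\le M/4$, adding $\psi(\vy)$ gives
\[
F(\vy)\le f(\vx)-\langle\vv,\vx\rangle+\phi(\vy)-\frac M4\|\vy-\vx\|^2+\frac1{2L}\|\vv-\nabla f(\vx)\|^2 .
\]
Apply \eqref{eq:P} conditionally on $\vv$, and then average over $\vv$.
\end{proof}

Define $G_k=\Delta(\vy^k)+\frac1J\sum_j\Delta(\vw^{k,j})\ge0$. Let $\EE_k$ denote expectation given the history before iteration $k$.

\begin{theorem}[One-iteration inequality]\label{thm:one}
The iterates of Algorithm \ref{alg:main} satisfy
\begin{equation}\label{eq:one}
\EE_k\Big[\frac{G_{k+1}}{8L\gamma_{k+1}}+\frac{1-\eta}2\|\vz^{k+1}-\vx^*\|^2\Big]\le\frac{G_k}{8L\gamma_k}+\frac12\|\vz^k-\vx^*\|^2 .
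\end{equation}
\end{theorem}
\begin{proof}
We have $\alpha_k\le\rho_j\le\frac12$ and $\alpha_k^2\le\gamma_k$. Hence $M_k\ge6L$ and $\theta_{k,j}\ge\rho_j/(2J)$. Also $\sum_j\theta_{k,j}=\bar\rho-\alpha_k/2$, so
\[
\vu=\alpha_k\vx^*+\sum_j\theta_{k,j}\vw^{k,j}+(1-\bar\rho-\alpha_k/2)\vy^k
\]
is a convex combination. The definitions of $\vx^k$ and $\vz^{k+1}$ give
\[
\vu-\vx^k=\alpha_k(\vx^*-\vz^k),\qquad\vu-\vy^{k+1}=\alpha_k(\vx^*-\vz^{k+1}).
\]
Write $D_j=D(\vw^{k,j},\vx^k)$. The linearization of $f$ at $\vx^k$ lies below $f$ and equals $f(\vw^{k,j})-D_j$ at $\vw^{k,j}$. Together with the convexity of $\psi$, this yields
\begin{multline*}
f(\vx^k)+\langle\nabla f(\vx^k),\vu-\vx^k\rangle+\psi(\vu)-\min F\\
\le\sum_j\theta_{k,j}\big(\Delta(\vw^{k,j})-D_j\big)+(1-\bar\rho-\alpha_k/2)\Delta(\vy^k).
\end{multline*}
The groups partition $[m]$. By Lemma \ref{lem:est} and \eqref{eq:param}, $\EE_k\vv^k=\nabla f(\vx^k)$ and
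\[
\frac{\EE_k\|\vv^k-\nabla f(\vx^k)\|^2}{2L}\le\sum_j\frac{9q_j4^{-j}}{B_j}D_j\le\sum_j\frac{\rho_j}{2J}D_j\le\sum_j\theta_{k,j}D_j .
\]
Insert the last three displays into Lemma \ref{lem:prox}. The terms $D_j$ cancel, and $M_k\alpha_k^2=8L\gamma_{k+1}$, so
\begin{multline*}
\EE_k\big[\Delta(\vy^{k+1})+4(1-\eta)L\gamma_{k+1}\|\vz^{k+1}-\vx^*\|^2\big]\\
\le\sum_j\theta_{k,j}\Delta(\vw^{k,j})+(1-\bar\rho-\alpha_k/2)\Delta(\vy^k)+4L\gamma_{k+1}\|\vz^k-\vx^*\|^2 .
\end{multline*}
The anchor rule gives
\[
\frac1J\sum_j\EE_k\Delta(\vw^{k+1,j})=\bar\rho\,\Delta(\vy^k)+\frac1J\sum_j(1-\rho_j)\Delta(\vw^{k,j}).
\]
When we add these two relations, the objective terms on the right sum to $(1-\alpha_k/2)G_k$. Dividing by $8L\gamma_{k+1}$ proves \eqref{eq:one}.
\end{proof}

\begin{theorem}[Accelerated coordinate rate without separability]\label{thm:main}
Let $T\ge1$ and $\|\xin-\vx^*\|\le R$. Algorithm \ref{alg:main} takes $\lceil20T\rceil+1$ proximal steps and returns $\vy^K\in\operatorname{dom}\psi$ with
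\begin{equation}\label{eq:rate}
\EE\,\Delta(\vy^K)\le LR^2/T^2 .
\end{equation}
The expected number of operations on block $i$ is
\begin{equation}\label{eq:perblock}
O\Big(\min\Big\{T,\ \big(1+T\sqrt{L_i/L}+T/m\big)\log m\Big\}\Big).
\end{equation}
In particular, for $0<\epsilon\le LR^2$, the choice $T=\sqrt{LR^2/\epsilon}$ gives $\EE\,\Delta(\vy^K)\le\epsilon$ with $O(\sqrt{LR^2/\epsilon})$ proximal steps and an expected total of
\begin{equation}\label{eq:total}
O\bigg(\Big(m+\sum_{i=1}^m\sqrt{L_iR^2/\epsilon}\Big)\log m\bigg)
\end{equation}
block operations. All implied constants are absolute.
\end{theorem}
\begin{proof}
\emph{Error.} Let $V_k$ denote the right side of \eqref{eq:one}. Lemma \ref{lem:prox}, applied to the initial step with $\vu=\vx^*$, gives
\[
\EE\big[\Delta(\vy^0)+2(1-\eta)L\|\vy^0-\vx^*\|^2\big]\le2LR^2 .
\]
As $G_0=2\Delta(\vy^0)$, we obtain $(1-\eta)\EE V_0\le R^2/2$. Theorem \ref{thm:one} gives $(1-\eta)\EE V_{k+1}\le\EE V_k$. Since $(1-\eta)^{K+1}\ge\frac12$, it follows that $\EE V_K\le R^2$, and hence $\EE\,\Delta(\vy^K)\le8L\gamma_KR^2$.

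Let $k_0=\lceil\frac4\rho\ln\frac1\rho\rceil$. The sequence $\gamma_k$ decreases, and $\gamma_{k+1}\le e^{-\rho/2}\gamma_k$ while $\gamma_k>\rho^2$. Thus $\gamma_{k_0}\le\rho^2$. For $k\ge k_0$ we have $\alpha_k=\sqrt{\gamma_k}$, and so
\[
\gamma_{k+1}^{-1/2}=\gamma_k^{-1/2}\big(1-\sqrt{\gamma_k}/2\big)^{-1/2}\ge\gamma_k^{-1/2}+\tfrac14 .
\]
If $\rho=\frac12$, then $k_0=6$. Otherwise $1/\rho=2^{J-1}/J\le2T/J$ and $\ln(1/\rho)\le J\ln2$, so $k_0\le8T\ln2+1$. In both cases $k_0\le7T$. Therefore $\gamma_K^{-1/2}\ge(K-k_0)/4\ge13T/4$, which implies $8\gamma_K\le T^{-2}$ and proves \eqref{eq:rate}.

\emph{Work.} Let $i\in I_j$, and note that $J/\rho_j=\max\{2J,2^j\}$. The number rounded up in \eqref{eq:param} is at least $18q_j2^{-j}\ge18$. Consequently
\[
2^{-j}\le B_j/q_j\le19\cdot4^{-j}\max\{2J,2^j\}.
\]
The left inequality shows that $S\le j$ in the call for $I_j$. By Lemma \ref{lem:est}, that call spends in expectation at most
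\[
95(j+1)4^{-j}\max\{2J,2^j\}\le190J2^{-j}
\]
operations on block $i$, where we used $j+1\le\min\{J,2^j\}$. Refreshing the anchor adds $\rho_j\le J2^{-j}$. With the other bound of Lemma \ref{lem:est}, the cost per iteration is at most $\min\{11,191J2^{-j}\}$. Initialization costs two evaluations per block.

If $j<J-1$, then $2^{-j}<2\sqrt{L_i/L}$. If $j=J-1$, then $2^{-j}\le1/m+1/T$. As $K\le21T$ and $J=O(\log m)$, this proves \eqref{eq:perblock}. To get \eqref{eq:total}, sum over $i$ and use $\sum_i\sqrt{L_i/L}\ge1$.
\end{proof}

\begin{corollary}[Linear convergence]
Let $X^*$ be the solution set, and suppose that $\Delta(\vx)\ge\frac\mu2\operatorname{dist}(\vx,X^*)^2$ for all $\vx$, where $0<\mu\le L$. Starting in $\operatorname{dom}\psi$, restarts of Algorithm \ref{alg:main} reduce the expected gap by a factor $\epsilon\le\frac12$ with $O(\sqrt{L/\mu}\log\frac1\epsilon)$ proximal steps and an expected
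\[
O\bigg(\Big(m+\sum_{i=1}^m\sqrt{L_i/\mu}\Big)\log m\,\log\frac1\epsilon\bigg)
\]
block operations.
\end{corollary}
\begin{proof}
Take $T=2\sqrt{L/\mu}$, and let $\vx^*$ be the solution nearest to $\xin$. Then \eqref{eq:rate} gives $\EE\,\Delta(\vy^K)\le\frac\mu4\|\xin-\vx^*\|^2\le\frac12\Delta(\xin)$. Repeat $\lceil\log_2(1/\epsilon)\rceil$ times.
\end{proof}

\begin{remark}[Optimality]
Let $L_i=L=L_c$, $\psi=0$ and $\xin=0$. Consider a method, possibly randomized, that makes at most $W$ operations and keeps each block in the span of the gradients obtained for that block. Put $k=\lceil4W/m\rceil$. By \cite[Theorem 2.1.7]{nesterov2004}, there is an $L_c$-smooth convex quadratic $\varphi$, with a minimizer of norm $R/\sqrt m$, on which such a method has error at least $3L_cR^2/(32m(k+1)^2)$ after $k$ gradients. Take $f(\vx)=\sum_i\varphi(\vx_i)$. An operation reveals at most two gradients of one summand, so at least half of the summands receive at most $k$ gradients. The total error is at least $3L_cR^2/(64(k+1)^2)$. For this class of methods and small $\epsilon$, the bound \eqref{eq:total} is thus optimal up to its logarithm, even without constraints.
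\end{remark}

\subsection{Convergence results of the async-parallel method}
In this subsection we take $L_i=L_c$ for all $i$. There is then one nonempty group $I_j=[m]$, and $4^j\le L/L_c\le m$. Hence Algorithm \ref{alg:est} is called with $q=m$ and $\hat L\ge L_c$.

\begin{assumption}[Bounded delay]\label{as:delay}
For all $\vx,i,\vd$, we have $\|\nabla f(\vx+\vU_i\vd)-\nabla f(\vx)\|\le L_r\|\vd\|$. In each call of Algorithm \ref{alg:est},
\[
\hat\vh^t=\vh^t-\sum_{s\in\mathcal D(t)}(\vh^{s+1}-\vh^s),\qquad\mathcal D(t)\subseteq\{s\ge0:t-\tau\le s<t\}.
\]
Given the history before the call, the pattern $(\mathcal D(t))_{t\ge0}$, the indices $(i_t)_{t\ge0}$ and $N$ are mutually independent, and the $i_t$ are independent and uniform on $[m]$.
\end{assumption}

Independence between the delayed information and the sampled block is also used in \cite{liu2015,xu2019async}.

\begin{lemma}\label{lem:async}
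Under Assumption \ref{as:delay} with $\tau\le\sqrt mL_c/(3L_r)$, the sequence generated by \eqref{eq:asyncstep} satisfies \eqref{eq:sum}.
\end{lemma}
\begin{proof}
Condition on the delay pattern, and put $\hat\vr^t=\hat\vh^t-\nabla f(\vx)$. Both $\vr^t$ and $\hat\vr^t$ are determined by $i_0,\ldots,i_{t-1}$. For a finite horizon $t_1$, let
\[
X=\sum_{t<t_1}\EE\|\vr^t\|^2,\qquad Y=\sum_{t<t_1}\EE\|\hat\vr^t-\vr^t\|^2 .
\]
Substituting $\vd^t=-\hat\vr^t_{i_t}/\hat L$ into \eqref{eq:blockdesc} gives
\[
D(\vu^{t+1},\vx)\le D(\vu^t,\vx)+\frac1{2\hat L}\big(\|\hat\vr^t_{i_t}-\vr^t_{i_t}\|^2-\|\vr^t_{i_t}\|^2\big).
\]
Taking expectations and summing, we find $X-Y\le2m\hat LD(\vw,\vx)$.

By the Cauchy--Schwarz inequality, $\|\hat\vr^t-\vr^t\|^2\le\tau L_r^2\sum_{s\in\mathcal D(t)}\|\vd^s\|^2$. Each $s$ lies in at most $\tau$ of the sets $\mathcal D(t)$, and $\EE\|\vd^s\|^2=\EE\|\hat\vr^s\|^2/(m\hat L^2)$. Hence
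\[
Y\le\frac{\tau^2L_r^2}{m\hat L^2}\sum_{s<t_1}\EE\|\hat\vr^s\|^2\le\frac29(X+Y).
\]
Thus $Y\le\frac27X$, and $X\le\frac{14}5m\hat LD(\vw,\vx)$. Let $t_1\to\infty$.
\end{proof}

\begin{theorem}[Rate under delays]\label{thm:async}
Suppose that Assumption \ref{as:delay} holds with $\tau\le\sqrt mL_c/(3L_r)$. Then Theorem \ref{thm:main} holds, with the same parameters, for the method of section \ref{sec:asyncalg}. In particular, $O\big(m(1+\sqrt{L_cR^2/\epsilon})\log m\big)$ expected block operations give expected error $\epsilon$.
\end{theorem}
\begin{proof}
The proof of Lemma \ref{lem:est} uses the inner sequence only through \eqref{eq:sum}, its independence from $N$, and the distribution of the $i_t$. By Lemma \ref{lem:async}, it applies unchanged. The rest of the analysis uses Algorithm \ref{alg:est} only through Lemma \ref{lem:est}.
\end{proof}

\subsection{Affine constraints without projection}\label{sec:noproj}
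For \eqref{eq:affine}, an exact proximal step may be expensive. We now use only the primitives of \cite{xu2019async}. A \emph{constraint operation} is a product with one $\vA_i$ or $\vA_i^\top$, or a proximal map of one $g_i$.

\begin{lemma}\label{lem:inexact}
Let $\bar\vy$ minimize $\phi$ in \eqref{eq:phi}. If $\EE[\phi(\vy)-\phi(\bar\vy)]\le\frac{\eta M}{16}\|\bar\vy-\vx\|^2$, then $\vy$ satisfies \eqref{eq:P}.
\end{lemma}
\begin{proof}
Let $\delta=\phi(\vy)-\phi(\bar\vy)$, so that $\frac M2\|\vy-\bar\vy\|^2\le\delta$. By Young's inequality,
\[
\|\vu-\bar\vy\|^2\ge(1-\eta)\|\vu-\vy\|^2-(\eta^{-1}-1)\|\vy-\bar\vy\|^2 .
\]
Therefore
\[
\phi(\vu)\ge\phi(\bar\vy)+\frac M2\|\vu-\bar\vy\|^2\ge\phi(\vy)+\frac{(1-\eta)M}2\|\vu-\vy\|^2-\frac\delta\eta .
\]
Also $\frac M4\|\vy-\vx\|^2\ge\frac M8\|\bar\vy-\vx\|^2-\frac\delta2$. By the hypothesis, $\frac M4\EE\|\vy-\vx\|^2\ge(\frac2\eta-\frac12)\EE\delta\ge\EE\delta/\eta$. Combining this with the previous display proves \eqref{eq:P}.
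\end{proof}

We solve the subproblems by APPROX with one uniformly chosen block per step. Its guarantee \cite[Theorem 3]{fercoq2015} implies the following. Let $\phi$ be the sum of a block separable proper closed convex function and a convex function with block Lipschitz constants $L'$, and let $\bar\vy$ minimize $\phi$. After $t\ge1$ steps from $\vy'\in\operatorname{dom}\phi$, the output $\vy$ satisfies
\begin{equation}\label{eq:approx}
\EE[\phi(\vy)-\phi(\bar\vy)]\le\frac{4m^2}{(t-1+2m)^2}\Big(\phi(\vy')-\phi(\bar\vy)+\frac{L'}2\|\vy'-\bar\vy\|^2\Big).
\end{equation}

\begin{theorem}[Complexity under affine constraints]\label{thm:affine}
Let $f$ satisfy Assumption \ref{as:lip}, and write $F_0=f+g$ and $a=\max_i\|\vA_i\|>0$. Suppose that $\vA\vx^\star=\vb$ and
\[
F_0(\vx)-F_0(\vx^\star)\ge\langle\vlam^\star,\vA\vx-\vb\rangle\quad\forall\vx,
\]
where $\|\xin-\vx^\star\|\le R$, $\|\vlam^\star\|\le\Lambda$ and $\Lambda>0$. For $0<\epsilon\le LR^2$, one can compute $\vy$ with
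\[
\EE|F_0(\vy)-F_0(\vx^\star)|\le\epsilon,\qquad\EE\|\vA\vy-\vb\|\le\epsilon/\Lambda .
\]
The expected number of block operations on $f$ is bounded by \eqref{eq:total}. The number of constraint operations is $O(m\Gamma\log(m\Gamma))$, where $\Gamma=\sqrt{LR^2/\epsilon}+a\Lambda R/\epsilon$.
\end{theorem}
\begin{proof}
Set $\beta=8\Lambda^2/\epsilon$, and consider \eqref{eq:prob} with
\[
\psi(\vx)=g(\vx)+\frac\beta2\|\vA\vx-\vb\|^2+\frac\epsilon{4R^2}\|\vx-\xin\|^2 .
\]
Then $F$ is strongly convex, so it has a minimizer $\vx^*$. Let
\[
Q(\vx)=F_0(\vx)-F_0(\vx^\star)+2\Lambda\|\vA\vx-\vb\| .
\]
The saddle point inequality implies $Q(\vx)\ge\Lambda\|\vA\vx-\vb\|$ and $Q(\vx)\ge|F_0(\vx)-F_0(\vx^\star)|$. We have $2\Lambda s\le\frac\beta2s^2+\frac\epsilon4$ for all $s$, and $\min F\le F(\vx^\star)\le F_0(\vx^\star)+\frac\epsilon4$. Hence
\[
Q(\vx)+\frac\epsilon{4R^2}\|\vx-\xin\|^2\le\Delta(\vx)+\frac\epsilon2 .
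\]
At $\vx=\vx^*$, this gives $\|\vx^*-\xin\|^2\le2R^2$. Run Algorithm \ref{alg:main} with $T=2\sqrt{LR^2/\epsilon}$. By Theorem \ref{thm:main}, $\EE\,\Delta(\vy^K)\le\epsilon/2$, so $\EE Q(\vy^K)\le\epsilon$. The same theorem bounds the operations on $f$.

It remains to implement $\cP$. In \eqref{eq:phi}, the term $\frac\beta2\|\vA\vy-\vb\|^2$ has block constants $\beta a^2$ and global constant at most $m\beta a^2$, and all other terms are separable. One full proximal gradient step from $\vx$ costs $O(m)$ constraint operations and gives a point with gap at most $\frac12m\beta a^2\|\vx-\bar\vy\|^2$.

Since $\phi$ is $M$-strongly convex, \eqref{eq:approx} shows that $\lceil3m\sqrt{1+\beta a^2/M}\rceil$ steps of APPROX halve the expected gap. With maintained residuals, each step takes $O(1)$ constraint operations \cite{fercoq2015}. After $\lceil\log_2(1+8m\beta a^2/(\eta M))\rceil$ such runs, Lemma \ref{lem:inexact} applies.

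Finally, $M\ge4L$ gives $1+\beta a^2/M=O(\Gamma^2/T^2)$, and $1/\eta=O(T)$. Each of the $O(T)$ subproblems therefore costs $O\big((m\Gamma/T)\log(m\Gamma)\big)$ constraint operations.
\end{proof}

\begin{remark}
The term of order $1/\epsilon$ now multiplies only the constraint operations, which are the cheap ones in the setting of \cite{xu2019async}. Under the hypotheses of Theorem \ref{thm:async}, the operations on $f$ may again be asynchronous.
\end{remark}

\section{Arithmetic cost for quadratic objectives}\label{sec:qp}
For quadratics, Theorem \ref{thm:main} gives a running time that includes all overhead.

\begin{corollary}
Let $f(\vx)=\frac12\vx^\top\vH\vx+\vc^\top\vx$ on $\RR^n$, with $n\ge2$, $\vH\succeq0$ and $0<\|\vH\|\le L\le\operatorname{tr}\vH$. Let $\nu_i$ be one plus the number of nonzeros in row $i$ of $\vH$, and let a proximal map of $\psi$ cost $C_\psi$. If $\|\xin-\vx^*\|\le R$ and $0<\epsilon\le LR^2$, then expected error $\epsilon$ is reached in expected arithmetic time
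\[
O\bigg(\log n\sum_{i=1}^n\nu_i\Big(1+\sqrt{H_{ii}R^2/\epsilon}\Big)+(n\log n+C_\psi)\sqrt{LR^2/\epsilon}\bigg).
\]
\end{corollary}
\begin{proof}
Use scalar blocks with $L_i=H_{ii}$, and take $T=\sqrt{LR^2/\epsilon}$. An operation on coordinate $i$ costs $O(\nu_i)$. So does adding its increment, with the appropriate weights, to the at most three averages needed in Algorithm \ref{alg:est}.

A call has fewer than $4q_j$ steps, including idle ones, and $\sum_jq_j\le n+2^J\le5n$. All remaining work in an outer iteration is thus $O(nJ+C_\psi)$. Multiply \eqref{eq:perblock} by $\nu_i$ and sum over $i$. The terms $T/m$ contribute $O(nT\log n)$, because $\nu_i\le n+1$.
\end{proof}

For example, let $\vH$ be dense with unit diagonal and norm of order $n$, and let $\epsilon\le R^2$. Suppose that $C_\psi=O(n^{3/2})$, as for a simplex, an $\ell_1$ ball, or a box cut by a hyperplane. The bound is then $O(n^2\log n\cdot R/\sqrt\epsilon)$, whereas the bound for FISTA is $O(n^{5/2}R/\sqrt\epsilon)$. No factorization of $\vH$ is needed.

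\section{Conclusions}\label{sec:concl}
When the gradient can be both evaluated and maintained block by block, the complexity of accelerated coordinate descent extends, up to one logarithm, to arbitrary convex constraints and regularizers. For affinely constrained programs, the work on $f$ drops from order $m/\epsilon$ to order $m\log m/\sqrt\epsilon$ and no longer depends on the constraint. With equal block constants, this remains true for delays of order $\sqrt mL_c/L_r$.

The results need both block operations. They give no saving for an objective such as $\varphi(\mathbf{B}\vx)$ with dense $\mathbf{B}$, where one operation at a new point costs about as much as a full gradient. The parallel method still synchronizes at every proximal step. The constants have not been optimized, and the method has not been tested numerically.

\end{document}
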